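\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\X}{X_{s,k}^{\omega}}
\newcommand{\Ls}{L^2_{\sigma}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[A short proof of stable blowup]{A short proof of blowup stability for a semilinear heat equation with spatially inhomogeneous nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glogi\'c, Kistner and Sch\"orkhuber found an explicit self-similar solution of the focusing heat equation with a H\'enon-type absorption term. In three dimensions they proved that it is stable up to finitely many directions in Sobolev spaces with angular regularity, and that it is stable in the cubic-quintic case for couplings $c\in(\frac14,\frac13)$. We give a short, self-contained proof of both theorems. The solution is constructed by one contraction in a weighted supremum norm, where the nonlinear estimate is pointwise. Convergence in the Sobolev norm then follows by trading spatial decay for derivatives. The proof requires smallness only in the weighted supremum norm, and it gives stable blowup for $c\in[\frac3{16},\frac13)$.
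\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper concerns real solutions of
\begin{equation}\label{Eq}
\partial_t u-\Delta u=|u|^{p-1}u-c|x|^2|u|^{2p-2}u,\qquad x\in\R^3,
\end{equation}
where $p\geq3$ is an odd integer and $c>0$. For $c=0$, the model for stable singularity formation is the blowup of spatially constant solutions, see \cite{MZ}. The H\'enon-type term rules out such solutions but respects the scaling of the equation. Self-similar solutions are therefore the natural replacement. For a pure H\'enon nonlinearity they were studied in \cite{FT}. For Eq.~\eqref{Eq} with $0<c<\frac p9$, Glogi\'c, Kistner and Sch\"orkhuber \cite{GKS} discovered the solution
\begin{equation}\label{Profile}
u_T(t,x)=(T-t)^{-\mu}\phi\Big(\frac{x}{\sqrt{T-t}}\Big),\qquad \phi(y)=\Big(\frac{a}{b+|y|^2}\Big)^{\mu},
\end{equation}
where
\begin{equation}\label{Constants}
\mu:=\frac1{p-1},\qquad a:=2\mu\sqrt{\frac pc},\qquad b:=2\sqrt{\frac pc}-6>0,
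\end{equation}
and proved its stability under non-radial perturbations. Our aim is a simpler proof of their two main theorems.

\subsection{Main results}
Let $\Omega_{ij}=x_i\partial_j-x_j\partial_i$. As in \cite{GKS}, $\X$ denotes the completion of $C_c^\infty(\R^3)$ in the norm given by
\[
\|f\|_{\X}^2=\|f\|_{\dot H^s}^2+\|f\|_{\dot H^k}^2+\sum_{1\leq i<j\leq3}\big(\|\Omega_{ij}f\|_{\dot H^s}^2+\|\Omega_{ij}f\|_{\dot H^k}^2\big),
\]
viewed as a space of bounded continuous functions. Throughout, we assume
\begin{equation}\label{sk}
s=\frac32-\frac2{p-1}+\varepsilon,\qquad 0<\varepsilon\leq\frac1{2(p-1)},\qquad k\in\N,\quad k\geq2.
\end{equation}
Since $3p-1\geq8$, this includes the exponents of \cite{GKS}, where $0<\varepsilon<\frac4{(p-1)(3p-1)}$ and $k\in\{2,4\}$. The first result contains \cite[Theorem 1.1]{GKS}.

\begin{theorem}[Finite co-dimension stability]\label{Thm1}
Let $p\geq3$ be odd, let $0<c<\frac p9$, and assume \eqref{sk}. There are $\delta>0$, $N\in\N$ and $f_1,\dots,f_N\in C_c^\infty(\R^3)\subset\X$ with the following property. To each $\varphi_0\in\mc S(\R^3)$ with $\|\varphi_0\|_{\X}\leq\delta$ one can assign real numbers $a_j(\varphi_0)$, Lipschitz continuous in $\varphi_0$ with respect to the $\X$-norm, such that Eq.~\eqref{Eq} has a solution $u\in C^\infty([0,1)\times\R^3)$ with
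\[
u(0,\cdot)=\phi+\varphi_0+\sum_{j=1}^Na_j(\varphi_0)f_j .
\]
For $T=1$, this solution has the form
\begin{equation}\label{Decomp}
u(t,x)=(T-t)^{-\frac1{p-1}}\Big(\phi\big(\tfrac{x}{\sqrt{T-t}}\big)+\tilde\varphi\big(t,\tfrac{x}{\sqrt{T-t}}\big)\Big),
\end{equation}
where
\begin{equation}\label{Conv}
\|\tilde\varphi(t,\cdot)\|_{L^\infty}\lesssim\|\tilde\varphi(t,\cdot)\|_{\X}\to0\quad\text{as }t\to T^-.
\end{equation}
In particular, $u(t,0)\to\infty$ as $t\to T^-$.
\end{theorem}

The eigenfunctions of the linearized operator, which are the $f_j$ of \cite{GKS}, can be used instead of compactly supported functions, see Remark \ref{Rem:Eigen}. The second result contains \cite[Theorem 1.2]{GKS}, where $\frac14<c<\frac13$.

\begin{theorem}[Stable blowup]\label{Thm2}
Let $p=3$, let $\frac3{16}\leq c<\frac13$, and assume \eqref{sk}. There is $\delta>0$ such that for each $\varphi_0\in\mc S(\R^3)$ with $\|\varphi_0\|_{\X}\leq\delta$ there are $T>0$ and a solution $u\in C^\infty([0,T)\times\R^3)$ of Eq.~\eqref{Eq} with $u(0,\cdot)=\phi+\varphi_0$ which satisfies \eqref{Decomp} and \eqref{Conv}. In particular, $u$ blows up at the origin at time $T$.
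\end{theorem}

In both theorems, the proof only uses that $\sup_y(1+|y|)^{3\mu/2}|\varphi_0(y)|$ is small. This is weaker than smallness in $\X$.

\begin{remark}
The proof in \cite{GKS} evolves the equation in $\X$. It needs a long case analysis to estimate $|y|^2\prod_{l=1}^{2p-1}f_l$ in that space, a compactness lemma and spectral mapping arguments for a non-self-adjoint semigroup, and three contraction arguments. We use three observations instead.
\begin{enumerate}
\item For functions that decay like $|y|^{-3\mu/2}$, the nonlinearity is controlled pointwise, and it even gains one power of decay (Lemma \ref{Lem:Nonlin}).
\item The potential of the linearized operator is square integrable. Hence decay in the Gaussian $L^2$-space, where this operator is self-adjoint, passes to the weighted supremum norm by absorbing one term in Duhamel's formula (Lemma \ref{Lem:Transfer}).
\item The free semigroup converts one power of decay into one derivative. Together with (1), this gives smoothness and \eqref{Conv} by an induction that needs no further smallness (Proposition \ref{Prop:Reg}).
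\end{enumerate}
For Theorem \ref{Thm2}, a single explicit test function replaces the expansion in spherical harmonics and the study of singular Sturm--Liouville operators. No result of \cite{GKS} is used. We do not recover the auxiliary statements of \cite{GKS} on the flow for arbitrary data in $\X$: our bound for $\|\tilde\varphi(t,\cdot)\|_{\X}$ has a constant that depends on finitely many Schwartz seminorms of $\varphi_0$.
\end{remark}

\begin{remark}
The individual tools are known. Mehler's formula was used with weighted supremum norms to study blowup by Bricmont and Kupiainen \cite{BK} and by Merle and Zaag \cite{MZ}. Nonlinear stability of self-similar profiles was derived from a spectral gap in the Gaussian space in \cite{CRS,BDS}. Transferring semigroup decay between spaces through Duhamel's formula is the theme of \cite{GMM}. For the Euler equations, a fixed point argument in weighted $L^\infty$ spaces is combined with qualitative derivative bounds in \cite{Chen}. The Lyapunov--Perron method, the adjustment of the blowup time, and the use of the Strauss-type inequality of \cite{CO,FW} are as in \cite{GKS}. Proposition \ref{Prop:Spec} combines Barta's test function method \cite{Barta} with the differentiation of the ground state transform. The latter is a form of the supersymmetry used in \cite{GKS}, and of the intertwining relations in \cite{BJ}.
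\end{remark}

\subsection{Notation and conventions}
All functions are real, and $\jp y:=1+|y|$. We write $A\lesssim B$ for $A\leq CB$. Unless stated otherwise, $C$ depends only on $p$, $c$ and the indices of the norms involved. We use the standard trace and Sobolev embedding theorems, and the basic facts about the Ornstein--Uhlenbeck operator listed in Section \ref{Sec:L2}.

\section{Formulation of the problem}

\subsection{Similarity variables}
For $T>0$ put
\begin{equation}\label{Variables}
\tau=\log\frac T{T-t},\qquad y=\frac x{\sqrt{T-t}},\qquad u(t,x)=(T-t)^{-\mu}\big(\phi(y)+\varphi(\tau,y)\big).
\end{equation}
As $p$ is odd, Eq.~\eqref{Eq} becomes $\partial_\tau\varphi=L_0(\phi+\varphi)+\eta(\phi+\varphi)$, where
\[
L_0:=\Delta-\tfrac12y\cdot\nabla-\mu,\qquad \eta(f):=f^p-c|y|^2f^{2p-1}.
\]
Let $\rho:=b+|y|^2$. For $\ell\in\{0,1\}$ and $\kappa\in\R$, differentiation gives
\begin{equation}\label{Formula}
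L_0\big(y_1^\ell\rho^{-\kappa}\big)=\Big(\kappa-\mu-\frac\ell2-\frac{\kappa(b+6+4\ell)}{\rho}+\frac{4\kappa(\kappa+1)|y|^2}{\rho^2}\Big)y_1^\ell\rho^{-\kappa}.
\end{equation}
By \eqref{Constants}, $a=\mu(b+6)$ and $ca^2=4\mu(\mu+1)$. So the case $\ell=0$, $\kappa=\mu$ shows that $L_0\phi+\eta(\phi)=0$. The equation for $\varphi$ is therefore
\begin{equation}\label{CE}
\partial_\tau\varphi=L\varphi+\mc N(\varphi),\qquad L:=L_0+V,
\end{equation}
with $\mc N(f):=\eta(\phi+f)-\eta(\phi)-Vf$ and
\begin{equation}\label{V}
V:=p\phi^{p-1}-c(2p-1)|y|^2\phi^{2p-2}=\frac{(1+\mu)(b+6)}\rho-\frac{4(1+\mu)(2+\mu)|y|^2}{\rho^2}.
\end{equation}
Note that $V\in L^\infty(\R^3)\cap L^2(\R^3)$. The case $\ell=0$, $\kappa=1+\mu$ of \eqref{Formula} gives
\begin{equation}\label{g}
Lg=g,\qquad g:=\rho^{-1-\mu}.
\end{equation}

\subsection{Functional setup}
For $m\in\N_0$, $\gamma\in\R$ and $f\in C^m(\R^3)$ let
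\[
\|f\|_{m,\gamma}:=\max_{|\alpha|\leq m}\,\sup_{y\in\R^3}\jp y^{\gamma+|\alpha|}|\partial^\alpha f(y)|.
\]
We denote by $\Sigma$ the class of smooth $f$ with $\|f\|_{m,\gamma}<\infty$ for all $m$ and all $\gamma<2\mu$. It contains $\mc S(\R^3)$, $\phi$ and the dilates of $\phi$. We set
\[
\beta:=\tfrac32\mu,\qquad \|f\|_Y:=\|f\|_{0,\beta},\qquad Y:=\{f\in C(\R^3):\|f\|_Y<\infty\}.
\]
For $\nu\in\R$, let $\mc Y_\nu$ be the Banach space of continuous functions $\varphi$ on $[0,\infty)\times\R^3$ for which $\|\varphi\|_{\mc Y_\nu}:=\sup_{\tau\geq0}e^{\nu\tau}\|\varphi(\tau)\|_Y$ is finite. Assumption \eqref{sk} says that
\begin{equation}\label{Range}
\beta\leq\tfrac32-s<2\mu\leq1.
\end{equation}
The next lemma is all that we need to know about $\X$. Part (i) is a case of the inequality in \cite{FW}, and we include a short proof.

\begin{lemma}\label{Lem:Embed}
\emph{(i)} For all $f\in\X$ we have $\|f\|_{L^\infty}\leq\|f\|_Y\lesssim\|f\|_{\X}$.

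\emph{(ii)} If $\gamma>\frac32-s$ and $f$ is smooth with $\|f\|_{k+1,\gamma}<\infty$, then $f\in\X$ and $\|f\|_{\X}\lesssim\|f\|_{k+1,\gamma}$.
\end{lemma}

\begin{proof}
(i) By density we may take $f\in C_c^\infty(\R^3)$. Since $s<\frac32<k$, the Cauchy--Schwarz inequality gives $\|f\|_{L^\infty}\lesssim\|\hat f\|_{L^1}\lesssim\|f\|_{\X}$. Since $\frac12<s<\frac32$, the restriction maps and embeddings
\[
\dot H^s(\R^3)\to H^s(\{|y|<2\})\to H^{s-\frac12}(S^2)\hookrightarrow L^q(S^2),\qquad q=\tfrac4{3-2s}>2,
\]
are bounded. We apply them to $f$ and $\Omega_{ij}f$. The fields $\Omega_{ij}$ span the tangent planes of $S^2$, and $W^{1,q}(S^2)\hookrightarrow L^\infty(S^2)$. Hence
\[
\|f\|_{L^\infty(S^2)}\lesssim\|f\|_{\dot H^s}+\sum_{i<j}\|\Omega_{ij}f\|_{\dot H^s}.
\]
The $\Omega_{ij}$ commute with dilations, so rescaling yields $|f(y)|\lesssim|y|^{s-\frac32}\|f\|_{\X}$. Now use \eqref{Range}.

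(ii) Take a smooth partition of unity $(\chi_n)_{n\geq0}$ with $\jp y$ comparable to $2^n$ on the support of $\chi_n$, and with $|\partial^\alpha\chi_n|\lesssim2^{-n|\alpha|}$. Let $w$ be $\chi_nf$ or $\Omega_{ij}(\chi_nf)$. Then $\|w\|_{k,\gamma}\lesssim\|f\|_{k+1,\gamma}$ uniformly in $n$, and so
\[
\|w\|_{\dot H^r}\lesssim2^{n(\frac32-r-\gamma)}\|f\|_{k+1,\gamma}
\]
for $r=0$ and $r=k$. By interpolation this also holds for $r=s$. The exponent is negative for $r=s$ and $r=k$, so $\sum_n\chi_nf$ converges absolutely in $\X$.
\end{proof}

\section{Linear operator and semigroup theory}

\subsection{The linear operator in a weighted $L^2$-space}\label{Sec:L2}
Let $\sigma(y)=(4\pi)^{-3/2}e^{-|y|^2/4}$, and let $(\cdot,\cdot)$ be the inner product of $\Ls:=L^2(\R^3,\sigma\,dy)$. Clearly $Y\hookrightarrow\Ls$. We recall the following facts, see \cite[Section 2.7]{BGL}. The operator $L_0=\sigma^{-1}\operatorname{div}(\sigma\nabla\,\cdot\,)-\mu$ is self-adjoint on $\Ls$. It is diagonalized by Hermite polynomials, with eigenvalues $-\mu-\frac n2$, $n\in\N_0$, of finite multiplicity. Its domain contains the bounded smooth functions with bounded derivatives, and every $f$ in its domain satisfies $|\nabla f|\in\Ls$. It generates the semigroup given by Mehler's formula
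\begin{equation}\label{Mehler}
[S_0(\tau)f](y)=e^{-\mu\tau}\int_{\R^3}f\big(e^{-\tau/2}y+\theta(\tau)z\big)\sigma(z)\,dz,\qquad\theta(\tau):=\sqrt{1-e^{-\tau}}.
\end{equation}

Since $V$ is bounded, $L$ is self-adjoint on the same domain, is bounded above, and has compact resolvent. Its eigenfunctions are smooth by elliptic regularity. Let $\lambda_1,\dots,\lambda_N$ be its nonnegative eigenvalues, counted with multiplicity, with orthonormal eigenfunctions $e_1,\dots,e_N$. By \eqref{g}, $N\geq1$.

The following proposition is needed only for Theorem \ref{Thm2}.

\begin{proposition}\label{Prop:Spec}
If $p=3$ and $\frac3{16}\leq c<\frac13$, then $N=1$, and we may take $e_1=g/\|g\|_{\Ls}$.
\end{proposition}

\begin{proof}
Here $\mu=\frac12$, $g=\rho^{-3/2}$ and $0<b\leq2$. By \eqref{Formula} and \eqref{V}, the function $\psi:=y_1/\rho$ satisfies
\[
L\psi=-Q\psi,\qquad Q:=\frac{2-b}{2\rho}+\frac{7|y|^2}{\rho^2}.
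\]
Suppose that $f$ is an eigenfunction with eigenvalue $\lambda\geq0$ which is not a multiple of $g$. We first find a smooth nonzero $w\in\Ls$, odd in $y_1$, and a smooth function $W$ such that
\begin{equation}\label{Odd}
Lw=(\lambda+W)w,\qquad Q+W>0\quad\text{for }y\neq0.
\end{equation}

Reflections generate $O(3)$. So if $f$ is not radial, then after a rotation it is not even in $y_1$. In this case we take $w(y)=f(y)-f(-y_1,y_2,y_3)$ and $W=0$.

If $f$ is radial, then $v:=f/g$ is radial and not constant. By \eqref{g},
\[
g^{-1}Lg=\Delta-\nabla U\cdot\nabla+1,\qquad U:=\tfrac14|y|^2+3\log\rho.
\]
We apply $\partial_1$ to the equation $g^{-1}L(gv)=\lambda v$. As $\nabla v$ points in the radial direction, $\nabla\partial_1U\cdot\nabla v=W\partial_1v$, where
\[
W:=\partial_r^2U=\frac12+\frac{6(b-|y|^2)}{\rho^2}.
\]
Thus $w:=g\partial_1v=\partial_1f+3y_1f/\rho$ solves $Lw=(\lambda+W)w$. It is nonzero, odd in $y_1$, and lies in $\Ls$. Moreover, $Q+W\geq\frac12+(6b+|y|^2)/\rho^2>0$. This establishes \eqref{Odd} in both cases.

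Since $w$ is odd in $y_1$, the quotient $q:=w/\psi$ is smooth on $\R^3$, and
\[
\operatorname{div}(\sigma\psi^2\nabla q)=\sigma(\psi Lw-wL\psi)=(\lambda+Q+W)\sigma\psi^2q.
\]
For $\chi\in C_c^\infty(\R^3)$ we multiply by $\chi^2q$ and integrate by parts, which gives
\[
\int(\lambda+Q+W)\chi^2w^2\sigma\,dy=\int\big(q^2|\nabla\chi|^2-|\nabla(\chi q)|^2\big)\psi^2\sigma\,dy\leq\int|\nabla\chi|^2w^2\sigma\,dy.
\]
Take $\chi=\chi_0(\cdot/R)$ with $\chi_0=1$ near the origin, and let $R\to\infty$. The right-hand side tends to zero. Hence $w=0$ by \eqref{Odd}, a contradiction.
\end{proof}

\subsection{The free semigroup}
Set $\omega_\gamma:=\mu-\frac\gamma2$. This is positive for $\gamma<2\mu$, and $\omega_\beta=\frac\mu4$. Both $\theta^{-1}$ and $\theta^{-3/2}$ are integrable near $\tau=0$ and bounded for $\tau\geq1$.

\begin{lemma}\label{Lem:Free}
Let $\gamma\geq0$ and $m\in\N_0$. For all $\tau>0$,
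\begin{align}
\|S_0(\tau)f\|_{m,\gamma}&\lesssim e^{-\omega_\gamma\tau}\|f\|_{m,\gamma},\label{FreeA}\\
\|S_0(\tau)f\|_{0,\gamma}&\lesssim\theta(\tau)^{-3/2}e^{-\omega_\gamma\tau}\|\jp\cdot^\gamma f\|_{L^2(\R^3)},\label{FreeB}\\
\|S_0(\tau)f\|_{m+1,\gamma}&\lesssim\theta(\tau)^{-1}e^{-\omega_\gamma\tau}\|f\|_{m,\gamma+1}.\label{FreeC}
\end{align}
\end{lemma}

\begin{proof}
Put $\xi=e^{-\tau/2}y+\theta z$. Then $\jp y\leq e^{\tau/2}\jp\xi\jp z$, and \eqref{Mehler} gives
\[
\jp y^\gamma|S_0(\tau)f(y)|\leq e^{-\omega_\gamma\tau}\int\jp\xi^\gamma|f(\xi)|\,\jp z^\gamma\sigma(z)\,dz.
\]
This implies \eqref{FreeA} for $m=0$. With the Cauchy--Schwarz inequality and $dz=\theta^{-3}d\xi$, it also implies \eqref{FreeB}. Differentiating the Gaussian kernel, we find
\[
\partial_iS_0(\tau)f(y)=\frac{e^{-(\mu+\frac12)\tau}}{2\theta}\int f(\xi)\,z_i\,\sigma(z)\,dz.
\]
The same estimate with $\gamma+1$ in place of $\gamma$ now gives \eqref{FreeC} for $m=0$, because $\omega_{\gamma+1}+\frac12=\omega_\gamma$. For general $m$, use $\partial^\alpha S_0(\tau)=e^{-|\alpha|\tau/2}S_0(\tau)\partial^\alpha$ and $\omega_{\gamma+|\alpha|}+\frac{|\alpha|}2=\omega_\gamma$.
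\end{proof}

\subsection{The linear evolution in $Y$}
We now show that decay in $\Ls$ implies decay in $Y$. By dominated convergence, every element of $\mc Y_\nu$ belongs to $C([0,\infty),\Ls)$.

\begin{lemma}\label{Lem:Transfer}
Let $\nu<\frac\mu4$, $h\in Y$ and $F\in\mc Y_\nu$. Define $\varphi\in C([0,\infty),\Ls)$ by
\begin{equation}\label{DuhL}
\varphi(\tau)=e^{\tau L}h+\int_0^\tau e^{(\tau-\tau')L}F(\tau')\,d\tau',
\end{equation}
and suppose that $D:=\sup_{\tau\geq0}e^{\nu\tau}\|\varphi(\tau)\|_{\Ls}$ is finite. Then $\varphi\in\mc Y_\nu$, and
\[
\|\varphi\|_{\mc Y_\nu}\lesssim\|h\|_Y+\|F\|_{\mc Y_\nu}+D.
\]
Moreover, the following identity holds pointwise:
\begin{equation}\label{Duh0}
\varphi(\tau)=S_0(\tau)\varphi(0)+\int_0^\tau S_0(\tau-\tau')\big(V\varphi(\tau')+F(\tau')\big)\,d\tau'.
\end{equation}
\end{lemma}

\begin{proof}
Since $V$ is bounded, $\varphi$ is the unique solution in $C([0,\infty),\Ls)$ of the linear Volterra equation \eqref{Duh0} with $\varphi(0)=h$. Fix $\tau_0>0$. The Picard iterates of this equation are continuous in $(\tau,y)$ by \eqref{Mehler}. By \eqref{FreeA} they converge in the norm $\sup_{\tau\leq\tau_0}\|\cdot\|_Y$, the $n$-th difference being $O((C\tau_0)^n/n!)$. Hence $\varphi$ is continuous, \eqref{Duh0} holds pointwise, and
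\[
M:=\sup_{\tau\leq\tau_0}e^{\nu\tau}\|\varphi(\tau)\|_Y<\infty.
\]
For every $R>0$, splitting the integral at $|y|=R$ gives
\[
\|\jp\cdot^\beta V\varphi(\tau)\|_{L^2(\R^3)}\leq\|V\|_{L^2(|y|>R)}\|\varphi(\tau)\|_Y+C_R\|\varphi(\tau)\|_{\Ls}.
\]
In \eqref{Duh0} we estimate the term $V\varphi$ by \eqref{FreeB} and the other two terms by \eqref{FreeA}. Since $\int_0^\infty\theta(\tau)^{-3/2}e^{-(\omega_\beta-\nu)\tau}d\tau<\infty$, we obtain
\[
M\leq C\big(\|h\|_Y+\|F\|_{\mc Y_\nu}+\|V\|_{L^2(|y|>R)}M+C_RD\big),
\]
with $C$ independent of $R$ and $\tau_0$. Choose $R$ so that $C\|V\|_{L^2(|y|>R)}\leq\frac12$, absorb this term, and let $\tau_0\to\infty$.
\end{proof}

From now on we fix $\nu\in(0,\frac\mu4)$ such that all negative eigenvalues of $L$ are at most $-2\nu$, and we write $\mc Y:=\mc Y_\nu$. The linear map $C_c^\infty(\R^3)\to\R^N$, $f\mapsto((f,e_j))_j$, has dense range and is therefore onto. So we can fix
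\begin{equation}\label{Dual}
f_1,\dots,f_N\in C_c^\infty(\R^3)\quad\text{with}\quad(f_i,e_j)=\delta_{ij}.
\end{equation}

\begin{proposition}\label{Prop:Lin}
For $h\in Y$ and $F\in\mc Y$ put
\[
A_j(h,F):=-(h,e_j)-\int_0^\infty e^{-\lambda_j\tau}(F(\tau),e_j)\,d\tau.
\]
Let $K(h,F)$ be the function \eqref{DuhL} with $h$ replaced by $h+\sum_jA_j(h,F)f_j$. Then the linear maps $A_j:Y\times\mc Y\to\R$ and $K:Y\times\mc Y\to\mc Y$ are bounded.
\end{proposition}

\begin{proof}
The $A_j$ are bounded because $\lambda_j\geq0$ and $\nu>0$. Let $\varphi=K(h,F)$. By \eqref{Dual} and the choice of $A_j$,
\[
|(\varphi(\tau),e_j)|=\Big|\int_\tau^\infty e^{\lambda_j(\tau-\tau')}(F(\tau'),e_j)\,d\tau'\Big|\lesssim e^{-\nu\tau}\|F\|_{\mc Y}.
\]
On the orthogonal complement of $e_1,\dots,e_N$, the operator $e^{\tau L}$ has norm at most $e^{-2\nu\tau}$. Altogether, $\|\varphi(\tau)\|_{\Ls}\lesssim e^{-\nu\tau}(\|h\|_Y+\|F\|_{\mc Y})$, and Lemma \ref{Lem:Transfer} applies.
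\end{proof}

\section{The nonlinear time evolution}

\subsection{Estimates for the nonlinearity}

\begin{lemma}\label{Lem:Nonlin}
Let $m\in\N_0$ and $\beta\leq\gamma<2\mu$. Then
\begin{equation}\label{Gain}
\|Vf+\mc N(f)\|_{m,\gamma+1}\lesssim\big(1+\|f\|_{m,\gamma}\big)^{2p-2}\|f\|_{m,\gamma}.
\end{equation}
Moreover, for $f,\tilde f$ in the unit ball of $Y$,
\begin{equation}\label{Lip}
\|\mc N(f)-\mc N(\tilde f)\|_Y\lesssim\big(\|f\|_Y+\|\tilde f\|_Y\big)\|f-\tilde f\|_Y.
\end{equation}
\end{lemma}

\begin{proof}
By the Leibniz rule, $\|vw\|_{m,\gamma_1+\gamma_2}\lesssim\|v\|_{m,\gamma_1}\|w\|_{m,\gamma_2}$. The function $|y|^2$ has finite $\|\cdot\|_{m,-2}$-norm. Since $(p-1)\gamma\geq\frac32$, both $p\gamma$ and $(2p-1)\gamma-2$ are at least $\gamma+1$. Therefore
\[
\Big\|\prod_{l=1}^pw_l\Big\|_{m,\gamma+1}\lesssim\prod_{l=1}^p\|w_l\|_{m,\gamma},\qquad
\Big\||y|^2\prod_{l=1}^{2p-1}w_l\Big\|_{m,\gamma+1}\lesssim\prod_{l=1}^{2p-1}\|w_l\|_{m,\gamma}.
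\]
Now $Vf+\mc N(f)=\eta(\phi+f)-\eta(\phi)$ is a linear combination of such products, in which every factor is $\phi\in\Sigma$ or $f$, and at least one factor is $f$. This proves \eqref{Gain}. In $\mc N(f)$ at least two factors are $f$. Replacing them by $\tilde f$ one at a time gives \eqref{Lip}.
\end{proof}

\subsection{Construction of solutions}

\begin{proposition}\label{Prop:Fix}
There are $\delta_0>0$ and Lipschitz maps $h\mapsto\varphi^h\in\mc Y$ and $h\mapsto a_j(h)\in\R$ on the ball $\{\|h\|_Y\leq\delta_0\}$ of $Y$ such that $\varphi=\varphi^h$ satisfies \eqref{Duh0} with
\[
F=\mc N(\varphi),\qquad\varphi(0)=h+\sum_{j=1}^Na_j(h)f_j.
\]
Furthermore,
\begin{equation}\label{aj}
a_j(h)=-(h,e_j)+O(\|h\|_Y^2).
\end{equation}
\end{proposition}

\begin{proof}
Let $\varphi,\tilde\varphi$ lie in the closed ball of radius $r\leq1$ in $\mc Y$. By \eqref{Lip} and Proposition \ref{Prop:Lin}, there is $C\geq1$, independent of $r$, with
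\[
\|K(h,\mc N(\varphi))-K(\tilde h,\mc N(\tilde\varphi))\|_{\mc Y}\leq C\|h-\tilde h\|_Y+Cr\|\varphi-\tilde\varphi\|_{\mc Y}.
\]
Take $r=\frac1{2C}$ and $\delta_0=\frac r{2C}$, and note that $K(0,\mc N(0))=0$. For $\|h\|_Y\leq\delta_0$, the map $\varphi\mapsto K(h,\mc N(\varphi))$ is then a contraction of this ball into itself. Its fixed point $\varphi^h$ satisfies
\[
\|\varphi^h-\varphi^{\tilde h}\|_{\mc Y}\leq2C\|h-\tilde h\|_Y,\qquad\|\varphi^h\|_{\mc Y}\leq2C\|h\|_Y.
\]
Set $a_j(h):=A_j(h,\mc N(\varphi^h))$. These maps are Lipschitz and satisfy \eqref{aj}, again by \eqref{Lip} and Proposition \ref{Prop:Lin}.
\end{proof}

\begin{proposition}\label{Prop:Reg}
Let $h\in\Sigma$ with $\|h\|_Y\leq\delta_0$. Then $\varphi=\varphi^h$ belongs to $C^\infty([0,\infty)\times\R^3)$ and solves \eqref{CE}. Moreover, $\varphi(\tau)\in\X$ for all $\tau\geq0$, and $\|\varphi(\tau)\|_{\X}\to0$ exponentially as $\tau\to\infty$.
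\end{proposition}

\begin{proof}
In this proof, constants may depend on $h$. Fix $\gamma$ with $\frac32-s<\gamma<2\mu$, and fix $\nu'$ with $0<\nu'<\min\{\nu,\omega_\gamma\}$. We claim that for every $m\in\N_0$ we have $\varphi(\tau)\in C^m(\R^3)$ and
\begin{equation}\label{Claim}
\|\varphi(\tau)\|_{m,\gamma}\leq C_me^{-\nu'\tau},\qquad\tau\geq0.
\end{equation}
Write $G:=V\varphi+\mc N(\varphi)$, and note that $\varphi(0)\in\Sigma$. By \eqref{Range}, $\beta<\gamma<1$. So \eqref{Gain}, applied with exponent $\beta$, gives
\[
\|G(\tau)\|_{0,\gamma}\leq\|G(\tau)\|_{0,\beta+1}\lesssim e^{-\nu\tau}.
\]
Then \eqref{Duh0} and \eqref{FreeA} give \eqref{Claim} for $m=0$. If \eqref{Claim} holds for some $m$, then $\|G(\tau)\|_{m,\gamma+1}\lesssim e^{-\nu'\tau}$ by \eqref{Gain}. By \eqref{FreeC} we may differentiate \eqref{Duh0} $m+1$ times in $y$ under the integral sign, and
\[
\|\varphi(\tau)\|_{m+1,\gamma}\lesssim e^{-\omega_\gamma\tau}\|\varphi(0)\|_{m+1,\gamma}+\int_0^\tau\frac{e^{-\omega_\gamma(\tau-\tau')}}{\theta(\tau-\tau')}\,e^{-\nu'\tau'}d\tau'\lesssim e^{-\nu'\tau}.
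\]
This proves the claim. The assertions about $\X$ follow from Lemma \ref{Lem:Embed}(ii).

Since $\varphi$ is continuous and each of its spatial derivatives is bounded, the Arzel\`a--Ascoli theorem shows that these derivatives are jointly continuous in $(\tau,y)$. The spatial derivatives of $G$ are then bounded and jointly continuous as well. We can thus differentiate \eqref{Duh0} in $\tau$ and obtain $\partial_\tau\varphi=L_0\varphi+G$, which is \eqref{CE}. The right-hand side of \eqref{CE} is a polynomial in $\varphi$ and its spatial derivatives with smooth coefficients. So induction on the number of $\tau$-derivatives gives $\varphi\in C^\infty([0,\infty)\times\R^3)$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm1}}
By Lemma \ref{Lem:Embed}(i) we can choose $\delta>0$ such that $\|\varphi_0\|_{\X}\leq\delta$ implies $\|\varphi_0\|_Y\leq\delta_0$. Apply Propositions \ref{Prop:Fix} and \ref{Prop:Reg} with $h=\varphi_0\in\mc S(\R^3)$. The $a_j$ are Lipschitz for the norm of $Y$, and hence for the norm of $\X$. Define $u$ by \eqref{Variables} with $T=1$ and $\varphi=\varphi^h$. Then $u$ is a smooth solution of Eq.~\eqref{Eq} with the required data, and \eqref{Decomp} and \eqref{Conv} hold with $\tilde\varphi(t,\cdot)=\varphi^h(\tau(t))$. Finally, $(1-t)^\mu u(t,0)\to\phi(0)>0$. \qed

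\begin{remark}\label{Rem:Eigen}
The proof only uses that $f_j\in\Sigma$ and $(f_i,e_j)=\delta_{ij}$, and $\Sigma\subset\X$ by Lemma \ref{Lem:Embed}(ii). One may therefore take $f_j=e_j$, because $e_j\in\Sigma$. To see this, let $f_j$ be as in \eqref{Dual}. Then $e^{-\lambda_j\tau}e^{\tau L}f_j\to e_j$ in $\Ls$ as $\tau\to\infty$. This family is bounded in $Y$ by Lemma \ref{Lem:Transfer}, applied with $F=0$ and with $-\lambda_j$ in place of $\nu$. Hence $e_j\in Y$. Next,
\[
e_j=(\lambda_j-L_0)^{-1}Ve_j=\int_0^\infty e^{-\lambda_j\tau}S_0(\tau)Ve_j\,d\tau,
\]
and $\|V\|_{m,2}<\infty$ for all $m$. For $0\leq\gamma<2\mu$, estimate \eqref{FreeA} gives $\|e_j\|_{0,\gamma}\lesssim\|e_j\|_Y$, and \eqref{FreeC} gives $\|e_j\|_{m+1,\gamma}\lesssim\|e_j\|_{m,\gamma}$ for all $m$.
\end{remark}

\subsection{Proof of Theorem \ref{Thm2}}
By Proposition \ref{Prop:Spec}, $N=1$ and $e_1=g/\|g\|_{\Ls}$. In the variables \eqref{Variables}, the condition $u(0,\cdot)=\phi+\varphi_0$ reads $\varphi(0)=h_T$, where
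\[
h_T(y):=T^\mu\varphi_0(\sqrt Ty)+a^\mu\big(b/T+|y|^2\big)^{-\mu}-\phi(y).
\]
Since $\varphi_0\in\mc S(\R^3)$, we have $h_T\in\Sigma$, and $T\mapsto h_T$ is continuous from $[\frac12,\frac32]$ to $Y$. Taylor expansion of the middle term at $T=1$ gives
\[
\big\|h_T-\mu ba^\mu(T-1)g\big\|_Y\lesssim\|\varphi_0\|_Y+(T-1)^2,\qquad T\in[\tfrac12,\tfrac32].
\]
Let $\zeta>0$ be small, and suppose that $\|\varphi_0\|_Y\leq\zeta^2$ and $|T-1|\leq\zeta$. Then $\|h_T\|_Y\lesssim\zeta$. So Proposition \ref{Prop:Fix} applies to $h_T$, and \eqref{aj} yields
\[
a_1(h_T)=-\mu ba^\mu\|g\|_{\Ls}(T-1)+O(\zeta^2),
\]
uniformly in $\varphi_0$ and $T$. We fix $\zeta$ so small that this forces $a_1(h_{1-\zeta})>0>a_1(h_{1+\zeta})$. By Lemma \ref{Lem:Embed}(i), we can choose $\delta>0$ such that $\|\varphi_0\|_{\X}\leq\delta$ implies $\|\varphi_0\|_Y\leq\zeta^2$.

By the intermediate value theorem, there is $T\in(1-\zeta,1+\zeta)$ with $a_1(h_T)=0$. For this $T$, the function $\varphi^{h_T}$ has initial value $h_T$. Proposition \ref{Prop:Reg} and \eqref{Variables} now give the required solution $u$, exactly as in the proof of Theorem \ref{Thm1}. \qed

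\end{document}
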